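\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\im}{Im}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\PP}{\mathbb P}
\newcommand{\newterm}{\textsf}

\title{Tilting bundles from regularity and completion along curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove two existence theorems for tilting bundles on a scheme projective over a Noetherian ring. First, if the structure sheaf is $1$-regular for an ample, globally generated line bundle, then a sum of iterated syzygy bundles is tilting. This extends theorems of Van den Bergh and Toda--Uehara to all fiber dimensions and removes an auxiliary hypothesis of the latter. Second, a vector bundle without higher self-extensions which generates away from curves is a summand of a tilting bundle. As applications, we obtain tilting bundles for Fano--Mori contractions of large nef value and non-commutative crepant resolutions for Calabi--Yau vector bundles over arbitrary rational surfaces.
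\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Bondal and Ruan \cite{Bon06} proposed to study toric mirror symmetry through a distinguished collection of line bundles. Favero and Huang \cite{FH} developed this proposal into the theory of homotopy path algebras. The theory describes the derived category of a toric variety when the collection is tilting, but often no collection of line bundles is tilting \cite{HP06, Efi14}. One can enlarge the category, as in \cite{Cox}, or keep the category and allow bundles of higher rank. The second option leads to two well-known problems. Does every smooth projective toric variety have a tilting bundle? Does every Gorenstein toric singularity have a non-commutative crepant resolution (NCCR)? For the first, see \cite[Conjecture 8.3]{Bak}, which would settle the case of threefolds. The second is \cite[Conjecture 3.7]{VdBICM}.

We do not solve either problem. We prove two general theorems which construct tilting bundles of higher rank. Neither needs a torus action, smoothness, or a base field.

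Let $X$ be projective over a Noetherian ring $R$, with fibers of dimension at most $n$, and assume $H^{>0}(X,\cO_X)=0$. Van den Bergh \cite{VdB04} constructed a tilting bundle when $n=1$. For $n=2$, Toda and Uehara \cite{TU10} constructed one from an ample, globally generated line bundle $L$ with $H^2(X,L^{-1})=0$. For larger $n$ they require $H^i(X,L^{-j})=0$ for all $i\geq2$ and $0<j<n$. They also require an additional hypothesis on the orthogonal to a set of powers of $L$, which has to be checked in each example. Our first result shows that one vanishing in each degree is enough, and gives the bundle explicitly.

\begin{theorem}\label{thm: intro regular}
Let $X$ be projective over a Noetherian ring $R$. Let $L$ be an ample line bundle generated by $N+1$ global sections, and assume that
\begin{equation}\label{eq: regular}
H^i(X,L^{1-i})=0\quad\text{for all } i\geq1.
\end{equation}
Set $M_0=\cO_X$. Inductively, choose $n_a$ generators of the $R$-module $H^0(X,M_a\otimes L)$ and let $M_{a+1}$ be the kernel of $\cO_X^{\oplus n_a}\to M_a\otimes L$. Then $M_0\oplus\cdots\oplus M_N$ is a tilting bundle.
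\end{theorem}

Condition \eqref{eq: regular} says that $\cO_X$ is $1$-regular in the sense of Castelnuovo and Mumford. For $n=1$ and $n=2$ it is the vanishing assumed in \cite{VdB04} and \cite{TU10}. For $n\geq3$ it is strictly weaker than the vanishing in \cite{TU10} (see Example~\ref{ex: two spaces}). It holds for Fano--Mori contractions whose nef value is large compared with the fiber dimension (see Corollary~\ref{cor: Mori}).

Ample line bundles satisfying \eqref{eq: regular} are scarce. If $L$ is only globally generated, the same construction gives a partial tilting bundle, and one would like to complete it. For modules of projective dimension one this is Bongartz's lemma \cite{Bon81}, but completion fails in general \cite{CT}. Our second result says that curves never obstruct it.

\begin{theorem}\label{thm: intro completion}
Let $X$ be projective over a Noetherian ring $R$, and let $E$ be a vector bundle of everywhere positive rank with $\Ext^{>0}(E,E)=0$. Assume that every bounded above coherent complex orthogonal to $E$ has cohomology sheaves whose supports have relative dimension at most one. Then $E$ is a direct summand of a tilting bundle.
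\end{theorem}

Nothing is assumed about the curves. They need not be contractible, and no tilting object is required on the orthogonal to $E$. Taking $E=\cO_X$ recovers Van den Bergh's existence theorem. Taking $E$ to be pulled back from a minimal rational surface recovers the existence theorem of Hille and Perling \cite{HP14}.

Together, the two theorems allow $L$ to contract curves (see Theorem~\ref{thm: combined}). This has the following consequence for total spaces of vector bundles. Here $V$ is called \newterm{semiample} if $\Sym^mV$ is globally generated for some $m\geq1$.

\begin{theorem}\label{thm: intro surfaces}
Let $S$ be a smooth projective rational surface over $\mathbb C$, let $V$ be a semiample vector bundle on $S$, and let $X$ be the total space of $V^\vee$.
\begin{enumerate}
\item $X$ has a tilting bundle if and only if $H^1(X,\cO_X)=0$.
\item If $\det V\cong\omega_S^{-1}$ and $H^0(X,\cO_X)$ has the same dimension as $X$, then $H^0(X,\cO_X)$ has an NCCR which is derived equivalent to $X$.
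\end{enumerate}
\end{theorem}

For $V=\omega_S^{-1}$ on a del Pezzo surface, (2) is due to Van den Bergh \cite{VdBNCCR}. Hanihara and Nakajima \cite{HN} recently studied bundles $V$ of higher rank, over bases of any dimension. They obtain an NCCR provided that a tilting bundle on the base stays tilting after pullback to $X$, and they verify this in several families. Theorem~\ref{thm: intro surfaces} needs no such hypothesis when the base is a rational surface.

We conclude by returning to toric varieties. There, Theorem~\ref{thm: intro completion} reduces the existence of a tilting bundle to the orbits of dimension at least two (see Corollary~\ref{cor: toric}).

\section*{Acknowledgement}
Several ingredients come from earlier work. Iterated syzygy bundles appear in the work of Beilinson \cite{Bei78} and Kapranov \cite{Kap88}, and in Kawamata's resolution of the diagonal \cite{Kaw04}. Lemma~\ref{lem: Mumford} is Mumford's argument \cite{Mum66}. The first part of Lemma~\ref{lem: orthogonal} is an observation of Bridgeland \cite{Bri02} in the case $E=\cO_X$. The construction in \S\ref{sec: construction} is an instance of silting gluing \cite{LVY14, IY18}, and a similar one is used in \cite{TU10}. Bakhtary \cite{Bak} characterizes when gluing across a semiorthogonal decomposition of a smooth projective variety produces a vector bundle, and applies this to blow-ups. That criterion takes a silting object of the complement as input, whereas Theorem~\ref{thm: intro completion} assumes only a bound on its support.

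\section{Notation and conventions}

\subsection{Schemes}
Throughout, $R$ is a commutative Noetherian ring and $X$ is a projective $R$-scheme. The \newterm{relative dimension} of a closed subset of $X$ is the largest dimension of its fibers over $\Spec R$. By the theorem on formal functions, a coherent sheaf whose support has relative dimension at most $d$ has no cohomology above degree $d$. Vector bundles have finite rank.

\subsection{Categories}
We write $D(X)$ for the derived category of quasi-coherent sheaves and $\cH^i$ for cohomology sheaves. The subcategory of bounded above complexes with coherent cohomology is $D^-_{\mathrm{coh}}(X)$. We write $\Ext^i(K,K')=\Hom(K,K'[i])$. For a perfect complex $E$, the thick subcategory it generates is $\thick(E)$, and
\[
E^\perp:=\{K\in D(X): \Ext^i(E,K)=0\text{ for all }i\}.
\]
Perfect complexes are compact in $D(X)$, and their Ext groups are finitely generated $R$-modules.

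\subsection{Tilting bundles}
A vector bundle $E$ is \newterm{partial tilting} if $\Ext^i(E,E)=0$ for $i>0$. It is \newterm{tilting} if moreover $E^\perp=0$. A tilting bundle $T$ gives an equivalence $D^b(\operatorname{coh}X)\cong D^b(\operatorname{mod}\End T)$; see \cite{HVdB07}.

\subsection{Koszul complexes}\label{sec: Koszul}
Let $L$ be a line bundle generated by $N+1$ sections, and let $\phi\colon X\to\PP^N_R$ be the resulting morphism. With $W=R^{N+1}$, the Koszul complex
\begin{equation}\label{eq: Koszul}
0\to\Lambda^{N+1}W\otimes L^{-N}\to\cdots\to\Lambda^2W\otimes L^{-1}\to W\otimes\cO_X\to L\to0
\end{equation}
is exact and locally split. Hence, for any vector bundle $E$, any $N+1$ consecutive twists $E\otimes L^j$ generate all of them. Since the line bundles $\cO(j)$ generate $D(\PP^N_R)$, the orthogonal to these twists is
\begin{equation}\label{eq: kernel}
\{K\in D(X): R\phi_*(E^\vee\otimes K)=0\}.
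\end{equation}
If $L$ is ample, then $\phi$ is finite. If also $E$ has everywhere positive rank, then \eqref{eq: kernel} is zero.

\section{Regularity and syzygy bundles}

\subsection{Regular sheaves}
Fix $L$, $N$ and $\phi$ as in \S\ref{sec: Koszul}; we do not assume that $L$ is ample. Fix also a vector bundle $E$. Theorem~\ref{thm: intro regular} is the case $E=\cO_X$ of what follows.

\begin{definition}
A coherent sheaf $F$ is \newterm{$(E,L)$-regular} if
\[
\Ext^i(E\otimes L^{i-1},F)=0\quad\text{for all }i\geq1.
\]
\end{definition}

\begin{lemma}\label{lem: Mumford}
Let $F$ be $(E,L)$-regular. Then:
\begin{enumerate}
\item $\Ext^i(E\otimes L^j,F)=0$ for all $i\geq1$ and $j<i$;
\item the sheaf $\phi_*(E^\vee\otimes F\otimes L)$ is globally generated.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $G=E^\vee\otimes F$, so that $H^i(G\otimes L^{1-i})=0$ for $i\geq1$. Tensoring \eqref{eq: Koszul} with $G\otimes L^m$ gives a finite left resolution of $G\otimes L^{m+1}$ with terms
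\[
C_k=\Lambda^{k+1}W\otimes G\otimes L^{m-k},\qquad k\geq0.
\]
Fix $i\geq1$ and take $m=1-i$. Then $H^{i+k}(C_k)=0$ for all $k\geq0$, so $H^i(G\otimes L^{2-i})=0$. Thus $F\otimes L$ is again $(E,L)$-regular, and (1) follows by induction.

Now take $m\geq1$. By (1) we have $H^k(C_k)=0$ for all $k\geq1$. Hence
\[
W\otimes H^0(G\otimes L^m)\to H^0(G\otimes L^{m+1})
\]
is surjective. So the graded $\Sym W$-module $\bigoplus_{m\geq1}H^0(G\otimes L^m)$ is generated in degree one. Its associated sheaf is $\phi_*G$, which proves (2).
\end{proof}

\subsection{Syzygy bundles}

\begin{definition}
Set $M_0=E$. Given $M_a$, choose finitely many generators of the $R$-module $\Hom(E,M_a\otimes L)$. They define a morphism
\[
u_a\colon E^{\oplus n_a}\to M_a\otimes L,
\]
and we set $M_{a+1}=\ker u_a$.
\end{definition}

\begin{proposition}\label{prop: syzygies}
Assume that $E$ is $(E,L)$-regular. Then every $M_a$ is an $(E,L)$-regular vector bundle, and the sequences
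\begin{equation}\label{eq: syzygy}
0\to M_{a+1}\to E^{\oplus n_a}\xrightarrow{u_a}M_a\otimes L\to0
\end{equation}
are exact.
\end{proposition}
\begin{proof}
Let $U\subseteq\PP^N_R$ be a standard affine chart and put $X_U=\phi^{-1}(U)$. We prove by induction that $M_a$ is $(E,L)$-regular and that, for each $U$, its restriction to $X_U$ is a summand of a finite sum of copies of $E|_{X_U}$. Both statements hold for $a=0$. Assume them for $a$.

By Lemma~\ref{lem: Mumford}(2), the chosen generators generate $\phi_*(E^\vee\otimes M_a\otimes L)$. Therefore every morphism $E\to M_a\otimes L$ defined on $X_U$ factors through $u_a$. Since $L$ is trivial on $X_U$, the restriction of $M_a\otimes L$ is a summand of a sum of copies of $E$. So its identity also factors through $u_a$, that is, $u_a$ is a split epimorphism on $X_U$. This proves that \eqref{eq: syzygy} is exact and that $M_{a+1}|_{X_U}$ is a summand of $E^{\oplus n_a}|_{X_U}$. In particular, $M_{a+1}$ is a vector bundle.

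It remains to check regularity. The map $\Hom(E,u_a)$ is surjective and $\Ext^1(E,E)=0$, so $\Ext^1(E,M_{a+1})=0$. For $i\geq2$, sequence \eqref{eq: syzygy} gives an exact sequence
\[
\Ext^{i-1}(E\otimes L^{i-2},M_a)\to\Ext^i(E\otimes L^{i-1},M_{a+1})\to\Ext^i(E\otimes L^{i-1},E)^{\oplus n_a}.
\]
The outer terms vanish because $M_a$ and $E$ are $(E,L)$-regular.
\end{proof}

\begin{theorem}\label{thm: regular}
Assume that $E$ is $(E,L)$-regular. Then $T=M_0\oplus\cdots\oplus M_N$ is a partial tilting bundle, and
\[
T^\perp=\{K\in D(X): R\phi_*(E^\vee\otimes K)=0\}.
\]
If $L$ is ample and $E$ has everywhere positive rank, then $T$ is tilting.
\end{theorem}
\begin{proof}
Let $F$ be $(E,L)$-regular. We claim that, for every $a$,
\begin{equation}\label{eq: claim}
\Ext^i(M_a\otimes L^j,F)=0\quad\text{for all }i\geq1\text{ and }j<i.
\end{equation}
For $a=0$ this is Lemma~\ref{lem: Mumford}(1). The inductive step follows from the exact sequence
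\[
\Ext^i(E\otimes L^j,F)^{\oplus n_a}\to\Ext^i(M_{a+1}\otimes L^j,F)\to\Ext^{i+1}(M_a\otimes L^{j+1},F)
\]
obtained from \eqref{eq: syzygy}. By Proposition~\ref{prop: syzygies} we may take $F=M_b$ and $j=0$ in \eqref{eq: claim}. Thus $T$ is partial tilting.

Next, put $\mathcal T_a=\thick(E,E\otimes L,\dots,E\otimes L^a)$. If $\mathcal T_a=\thick(M_0,\dots,M_a)$, then
\begin{align*}
\mathcal T_{a+1}&=\thick(E,M_0\otimes L,\dots,M_a\otimes L)&&\text{by induction}\\
&=\thick(M_0,M_1,\dots,M_{a+1})&&\text{by \eqref{eq: syzygy}.}
\end{align*}
Hence $\thick(T)=\mathcal T_N$. The remaining assertions follow from \S\ref{sec: Koszul}.
\end{proof}

This proves Theorem~\ref{thm: intro regular}.

\subsection{Examples}

\begin{example}
For $X=\PP^n_R$ and $L=\cO(1)$, minimal choices of generators give $M_a=\Omega^a(a)$, as in \cite{Bei78}. Condition \eqref{eq: regular} also holds for every quadric hypersurface over a field, of any rank. More generally, it holds for every closed subscheme of a projective space whose ideal sheaf is $2$-regular. These are the schemes studied in \cite{EGHP06}. They may be reducible or non-reduced, and all of them have tilting bundles.
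\end{example}

\begin{example}\label{ex: two spaces}
Over a field, let $X\subset\PP^5$ be the union of two copies $P_1,P_2$ of $\PP^3$ meeting along a line $\ell$. The exact sequence
\[
0\to\cO_X\to\cO_{P_1}\oplus\cO_{P_2}\to\cO_\ell\to0
\]
shows that $H^1(\cO_X)$, $H^2(\cO_X(-1))$ and $H^3(\cO_X(-2))$ vanish. So Theorem~\ref{thm: intro regular} applies with $L=\cO_X(1)$. However, $H^2(\cO_X(-2))\cong H^1(\cO_\ell(-2))\neq0$, so the vanishing required in \cite{TU10} fails.
\end{example}

The next application uses the theorem of Andreatta and Wi\'sniewski \cite{AW93}, which states that the line bundle $L$ below is relatively globally generated under exactly these hypotheses.

\begin{corollary}\label{cor: Mori}
Let $f\colon X\to Y$ be a contraction of a complex projective variety with log terminal singularities, supported by $K_X+rL$, where $L$ is an $f$-ample line bundle and $r>0$ is rational. Assume that all fibers have dimension less than $r+1$, or that $f$ is birational and all fibers have dimension at most $r+1$. Then $f^{-1}(U)$ has a tilting bundle for every affine open $U\subseteq Y$.
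\end{corollary}
\begin{proof}
By \cite{AW93}, $L$ is globally generated on $f^{-1}(U)$. We need $R^if_*L^{1-i}=0$ for $i\geq1$. This is clear if $i$ exceeds the dimension of the fibers. Otherwise, the divisor $(1-i)L-K_X$ is numerically equivalent over $Y$ to $(r+1-i)L$. It is $f$-ample if $i<r+1$. If $i=r+1$, then $f$ is birational, so the divisor is $f$-nef and $f$-big. In both cases relative Kawamata--Viehweg vanishing applies. Now use Theorem~\ref{thm: intro regular}.
\end{proof}

\section{Completion along curves}

\subsection{The orthogonal}
Until the end of \S\ref{sec: construction}, $E$ satisfies the hypotheses of Theorem~\ref{thm: intro completion}. Fix a closed embedding $X\subseteq\PP^d_R$ with $d\geq1$, and put $A=\cO_X(1)$. Choose $m_0$ such that $E\otimes A^m$ is globally generated and has no higher cohomology for all $m\geq m_0$. Set
\[
G=\bigoplus_{m=m_0}^{m_0+d}A^{-m}.
\]
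Then $G^\perp=0$ by \S\ref{sec: Koszul}, and
\begin{equation}\label{eq: GE}
\Ext^i(G,E)=0\quad\text{for }i>0.
\end{equation}
The point of the next lemma is that this one bundle $G$ works for every sheaf in $E^\perp$.

\begin{lemma}\label{lem: orthogonal}
Let $K\in E^\perp\cap D^-_{\mathrm{coh}}(X)$. Then, for every $q$:
\begin{enumerate}
\item $\cH^q(K)\in E^\perp$;
\item $\Ext^i(G,\cH^q(K))=0$ for $i>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $X$ has finite cohomological dimension, there is a convergent spectral sequence
\[
H^p(X,E^\vee\otimes\cH^q(K))\Rightarrow\Ext^{p+q}(E,K)=0.
\]
By the hypothesis on supports, it is concentrated in the columns $p=0,1$. So it degenerates and all of its terms vanish. This proves (1).

Put $F=\cH^q(K)$ and let $m\geq m_0$. Choose a surjection $\cO_X^{\oplus s}\to E\otimes A^m$. Tensor it with $E^\vee$ and compose with the evaluation $E^\vee\otimes E\to\cO_X$, which is surjective because $E$ has positive rank. This gives a surjection $(E^\vee)^{\oplus s}\to A^m$, and hence a surjection
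\[
(E^\vee\otimes F)^{\oplus s}\to A^m\otimes F.
\]
On coherent sheaves supported in the support of $F$, the functors $H^i$ vanish for $i\geq2$, so $H^1$ is right exact. By (1) we have $H^1(E^\vee\otimes F)=0$. Therefore $H^{>0}(A^m\otimes F)=0$, which proves (2).
\end{proof}

\subsection{The construction}\label{sec: construction}
We define perfect complexes $V_j$ for $j\leq d$, by descending induction, such that
\begin{equation}\label{eq: killed}
\Ext^i(E,V_j)=0\quad\text{for }i>j.
\end{equation}
Set $V_d=G$. Given $V_j$, choose finitely many generators of the $R$-module $\Ext^j(E,V_j)$ and form the triangle
\begin{equation}\label{eq: triangle}
E^{\oplus r_j}[-j]\to V_j\to V_{j-1}\xrightarrow{[1]}.
\end{equation}
Since $E$ is partial tilting, $V_{j-1}$ again satisfies \eqref{eq: killed}.

\begin{proof}[Proof of Theorem~\ref{thm: intro completion}]
We show that $V:=V_0$ is a vector bundle and that $E\oplus V$ is tilting.

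Let $K$ be the homotopy colimit of $V_0\to V_{-1}\to\cdots$. By \eqref{eq: killed} and compactness of $E$, we have $K\in E^\perp$. By \eqref{eq: triangle}, the map $\cH^i(V_j)\to\cH^i(V_{j-1})$ is an isomorphism for $i>j$. Therefore $K\in D^-_{\mathrm{coh}}(X)$ and $\tau^{>0}V\cong\tau^{>0}K$. Also, the cone of $G\to V$ lies in $\thick(E)$, so
\begin{equation}\label{eq: same}
\Ext^i(V,K')\cong\Ext^i(G,K')\quad\text{for all }K'\in E^\perp\text{ and all }i.
\end{equation}

\emph{Step 1: $V$ is a vector bundle.} The complex $K'=\tau^{>0}V$ is bounded. Its cohomology sheaves are among those of $K$, so they lie in $E^\perp$ by Lemma~\ref{lem: orthogonal}(1). Hence $K'\in E^\perp$, and \eqref{eq: same} gives
\[
\Hom(V,K')\cong\Hom(G,K')=0,
\]
because $K'$ lives in positive degrees. Thus the canonical map $V\to\tau^{>0}V$ is zero, which forces $\tau^{>0}V=0$. In particular, $\cH^q(K)=0$ for $q>0$.

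On the other hand, $V$ is an iterated extension of $G$ and the objects $E^{\oplus r_j}[1-j]$ for $1\leq j\leq d$. These are vector bundles placed in non-negative degrees. So $V$ is locally a bounded complex of finite projective modules in non-negative degrees. We have just shown that this complex is exact in positive degrees. It therefore splits, and $V$ is a vector bundle.

\emph{Step 2: extensions between $E$ and $V$.} We have $\Ext^{>0}(E,V)=0$ by \eqref{eq: killed}. For $i\geq1$ and $j\geq1$, the group $\Ext^i(E[1-j],E)=\Ext^{i+j-1}(E,E)$ vanishes. Together with \eqref{eq: GE} and the description of $V$ as an iterated extension, this gives $\Ext^{>0}(V,E)=0$.

\emph{Step 3: self-extensions of $V$.} Let $i\geq1$ and $j\leq0$. By \eqref{eq: triangle}, the kernel of $\Ext^i(V,V_j)\to\Ext^i(V,V_{j-1})$ is a quotient of $\Ext^{i-j}(V,E)^{\oplus r_j}$. This group vanishes by Step 2. Since $V$ is compact, we obtain
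\[
\Ext^i(V,V)\hookrightarrow\Ext^i(V,K)\cong\Ext^i(G,K),
\]
where the isomorphism is \eqref{eq: same}. The last group is computed from the groups $\Ext^p(G,\cH^q(K))$ with $p+q=i$. These vanish for $q>0$ by Step 1, and for $p>0$ by Lemma~\ref{lem: orthogonal}(2). Hence $\Ext^i(V,V)=0$.

Finally, $G\in\thick(E\oplus V)$, so $(E\oplus V)^\perp=0$.
\end{proof}

\subsection{Contracting curves}
We now combine the two constructions.

\begin{theorem}\label{thm: combined}
Let $L$ be a globally generated line bundle with associated morphism $\phi\colon X\to\PP^N_R$. Let $Z\subseteq X$ be the closed set of points which are not isolated in their fiber under $\phi$, and assume that $Z$ has relative dimension at most one over $R$. If $E$ is an $(E,L)$-regular vector bundle of everywhere positive rank, then $E$ is a summand of a tilting bundle. In particular, \eqref{eq: regular} implies that $X$ has a tilting bundle with $\cO_X$ as a summand.
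\end{theorem}
\begin{proof}
Let $T$ be the partial tilting bundle of Theorem~\ref{thm: regular}, and let $K\in T^\perp$. Write $X\xrightarrow{g}X'\to\PP^N_R$ for the Stein factorization of $\phi$. The second map is finite, so $Rg_*(E^\vee\otimes K)=0$. By Zariski's main theorem, there is an open set $U'\subseteq X'$ such that $g^{-1}(U')=X\setminus Z$ and $g$ is an isomorphism over $U'$. Hence $K$ vanishes on $X\setminus Z$. Apply Theorem~\ref{thm: intro completion} to $T$.
\end{proof}

The support hypothesis can also be checked using points.

\begin{lemma}\label{lem: points}
Let $X$ be a smooth projective variety over a field, let $E$ be a vector bundle, and let $x$ be a closed point with $\cO_x\in\thick(E)$. Then every $K\in E^\perp\cap D^-_{\mathrm{coh}}(X)$ has zero stalk at $x$.
\end{lemma}
\begin{proof}
The derived dual of $\cO_x$ is a shift of $\cO_x$. So $R\Hom(\cO_x,K)=0$ gives $K\otimes^L\cO_x=0$. Now apply Nakayama's lemma to the top cohomology of the stalk.
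\end{proof}

\begin{corollary}
On a smooth projective surface over a field, a partial tilting bundle $E$ is a summand of a tilting bundle as soon as $\thick(E)$ contains the structure sheaf of one closed point.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem: points}, the supports in Theorem~\ref{thm: intro completion} are proper closed subsets of the surface.
\end{proof}

\section{Calabi--Yau and toric varieties}

In this section we work over $\mathbb C$.

\subsection{Total spaces over rational surfaces}
Recall that an NCCR of a normal Gorenstein domain $R$ is an algebra $\End_R(M)$, with $M$ a non-zero reflexive module, which has finite global dimension and is maximal Cohen--Macaulay over $R$ \cite{VdBNCCR}. We use the following result of Iyama and Wemyss \cite{IW14}: if $X\to\Spec R$ is a projective crepant resolution of a Gorenstein variety and $X$ is derived equivalent to a ring $\Lambda$, then $\Lambda$ is an NCCR of $R$.

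\begin{proof}[Proof of Theorem~\ref{thm: intro surfaces}]
Write $p\colon X=\Spec_S\Sym V\to S$ for the projection. Choose $m\geq1$ such that $\Sym^mV$ is globally generated, and let $R_0$ be the polynomial ring on $H^0(S,\Sym^mV)$. The algebra $\Sym V$ is finite over its $m$-th Veronese subalgebra, which is a quotient of $\cO_S\otimes R_0$. So $X\to S\times\Spec R_0$ is finite. In particular, $X$ is projective over $R_0$, with fibers of dimension at most two.

If $X$ has a tilting bundle $T$, then $\cO_X$ is a summand of $T^\vee\otimes T$, so $H^1(X,\cO_X)=0$. Conversely, assume this vanishing. There is a birational morphism $b\colon S\to S_0$, where $S_0$ is $\PP^2$ or a Hirzebruch surface. Choose a very ample line bundle $H$ on $S_0$ and a general smooth rational curve $C\subset S_0$ as follows.
\begin{itemize}
\item If $S_0=\PP^2$, then $H=\cO(1)$ and $C$ is a line.
\item Otherwise, $C$ is a fiber of a ruling and $H$ has degree one on $C$.
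\end{itemize}
The curve $C$ avoids the finitely many points over which $b$ is not an isomorphism. So we may regard it as a member of a covering family on $S$. In both cases $\omega_S\otimes b^*H$ has negative degree on $C$.

Since $\Sym^mV$ is globally generated, $V|_C$ is a sum of line bundles of non-negative degree. The same is then true of $\Sym^kV|_C$ for every $k$. Therefore any morphism $\Sym^kV\to\omega_S\otimes b^*H$ vanishes on $C$, and hence is zero. Put $L=p^*b^*H$. By Serre duality on $S$,
\[
H^2(X,L^{-1})=\bigoplus_{k\geq0}\Hom_S(\Sym^kV,\omega_S\otimes b^*H)^*=0.
\]
Cohomology on $X$ vanishes above degree two, so \eqref{eq: regular} holds.

Let $\phi\colon X\to\PP^N_{R_0}$ be given by the sections of $H$. It is the composition of the finite map $X\to S\times\Spec R_0$, the base change of $b$, and a closed embedding. So the set $Z$ of Theorem~\ref{thm: combined} lies over the exceptional curves of $b$. Thus $Z$ has relative dimension at most one over $R_0$, and Theorem~\ref{thm: combined} proves (1).

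For (2), put $R=H^0(X,\cO_X)$. This is a normal domain which is finite over $R_0$. The morphism $f\colon X\to\Spec R$ is projective with connected fibers, so it is birational by the assumption on dimensions. We have $\omega_X\cong p^*(\omega_S\otimes\det V)\cong\cO_X$. Grauert--Riemenschneider vanishing then gives $H^{>0}(X,\cO_X)=0$. Hence $R$ has rational singularities, and $\omega_R\cong f_*\omega_X\cong R$. So $R$ is Gorenstein and $f$ is a crepant resolution. By (1), $X$ has a tilting bundle $T$, and $\End(T)$ is an NCCR by \cite{IW14}.
\end{proof}

\begin{example}
Let $S$ be any smooth projective toric surface, for instance the counterexample to King's conjecture in \cite{HP06}. Let $V$ be any sum of nef line bundles on $S$. Then $V$ is globally generated, and $H^1(X,\cO_X)=0$ by Demazure vanishing. So the toric variety $X$ has a tilting bundle. There is no restriction on its dimension or its Picard rank.
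\end{example}

\begin{example}
Let $S$ be a del Pezzo surface of degree four, and write $-K_S=F+F'$ as a sum of two conic classes. Take $V=\cO(F)\oplus\cO(F')$. Theorem~\ref{thm: intro surfaces}(2) gives an NCCR of the four-dimensional ring $\bigoplus_{a,b\geq0}H^0(S,\cO(aF+bF'))$.
\end{example}

\subsection{The Bondal--Ruan collection}
Let $X$ be a smooth projective toric variety of dimension at least two, with invariant prime divisors $D_\rho$. The Bondal--Ruan collection $\im\Phi$ of \cite{FH} consists of the divisor classes which are $\mathbb Q$-linearly equivalent to $\sum c_\rho D_\rho$ for some rational numbers $0\leq c_\rho<1$. Set
\[
E_\Phi=\bigoplus_{D\in\im\Phi,\ D\text{ nef}}\cO_X(-D).
\]
It is well known that $E_\Phi$ is partial tilting. Indeed, let $D'$ be nef and let $D\sim_{\mathbb Q}\sum c_\rho D_\rho$ with $0\le c_\rho<1$. Then $D'-D$ is the round-down of the nef $\mathbb Q$-divisor $D'-D+\sum c_\rho D_\rho$. So it has no higher cohomology, by \cite[Theorem 9.3.5]{CLS11}.

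\begin{corollary}\label{cor: toric}
The variety $X$ has a tilting bundle if and only if it has a partial tilting bundle $E$ such that $\thick(E)$ contains the structure sheaf of one closed point in each torus orbit of dimension at least two. In that case $E$ is a summand of a tilting bundle. In particular, this applies to $E_\Phi$ whenever $\thick(E_\Phi)$ contains such points.
\end{corollary}
\begin{proof}
A tilting bundle generates every perfect complex, so the condition is necessary. Conversely, let $E$ be as stated. Since $\Ext^{>0}(E,E)=0$, cohomology and base change shows that the identity of $E$ extends to isomorphisms $E\cong t^*E$ for all $t$ near the identity of the torus. The torus is connected, so $E\cong t^*E$ for every $t$. Therefore $\thick(E)$ contains $\cO_x$ for every closed point $x$ in an orbit of dimension at least two. By Lemma~\ref{lem: points}, the supports in Theorem~\ref{thm: intro completion} lie in the union of the invariant curves.
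\end{proof}

\begin{remark}
We do not know how to produce the bundle $E$ of Corollary~\ref{cor: toric} for an arbitrary toric threefold. The bound in Theorem~\ref{thm: intro completion} cannot be raised from one to two. For example, on a complex Enriques surface $\cO_X$ is partial tilting, but there is no tilting bundle because $K_0(X)$ has torsion. Any extension to the remaining toric cases must therefore use more than the dimension of the support.
\end{remark}

\end{document}
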